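\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dfn}{\triangleq}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof that Posterior Matching Achieves the Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shayevitz and Feder that posterior matching achieves every rate below the mutual information of a memoryless channel with feedback. The proof treats the original deterministic scheme over general alphabets. It rests on martingale convergence, the ergodic theorem and Markov's inequality. It assumes only that the kernel of the scheme has no fixed point, which is also necessary, so the regularity, ergodicity and capacity hypotheses of the original theorem can all be dropped. The original theorem has a further clause, asserting achievability from every individual message point for a family of continuous channels. We show by a counterexample that this clause is false as stated. We prove it under two properties that the original argument presumes.
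\end{abstract}

\section{Introduction}
Noiseless feedback allows very simple schemes to attain the capacity of a memoryless channel. The classical examples are those of Horstein~\cite{Horstein} for the Binary Symmetric Channel (BSC) and of Schalkwijk and Kailath~\cite{SK} for the Additive White Gaussian Noise (AWGN) channel. Shayevitz and Feder~\cite{SF} recognized both as cases of one rule, \textit{posterior matching}. The message is a point of the unit interval, and the transmitter repeatedly sends the posterior quantile of that point, reshaped to the desired input distribution. Their main result~\cite[Theorem 5.1]{SF} is that this rule achieves every rate below $I(X;Y)$. Its proof involves contractions on a space of distribution functions, a regularity condition on the channel density, and an ergodic decomposition.

Several simpler analyses have appeared since. Coleman~\cite{Coleman} studied the scheme through stochastic control. Naghshvar, Javidi and Wigger~\cite{NJW} and Li and El Gamal~\cite{LEG} analyzed variants with finitely many messages over discrete channels. Two works are closest to this one. In~\cite{SF2}, Shayevitz and Feder simplify the analysis by adding a shared random dither to the scheme. They assume a strictly monotone kernel and a moment bound, and use a maximal inequality, a transience criterion and a coupling. Mesa, Ma, Gorantla and Coleman~\cite{MMGC} treat undithered schemes with invertible updates, in any dimension. They show that ergodicity of the encoder, recoverability of the message and achievability of all rates below capacity are equivalent. Ergodicity must then be checked, and in~\cite{SF} it was left open even for some BSCs. A related line of work on random maps bounds contraction rates by an entropy, using differentiation of measures and maximal inequalities~\cite{Ledrappier,Malicet,BOS}.

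The proof given here never estimates the slope of the kernel. We replace the information density by a bounded Lipschitz \textit{score} of nearly the same mean, and add up the score along the trajectory of each candidate message point. The true point scores more than $nR$. So does every point of the receiver's confidence interval, because its trajectory is close to the true one most of the time. By Markov's inequality, the points that score so well occupy a length of at most about $2^{-nR}$.

The scheme, its recursion and the pulled-back confidence intervals come from~\cite{SF}. So do the plan of treating zero rate first and the intuition that nearby trajectories have similar likelihoods. The link between recoverability and ergodicity appears in~\cite{MMGC}, and martingales of the kind used below go back to Furstenberg~\cite{Furstenberg}. The score comes from the Donsker--Varadhan variational formula~\cite{DV}, and the final count is a form of Shannon's threshold argument~\cite{Shannon}. The contribution is the observation that, with such a score, zero-rate convergence at an unspecified speed already yields the full rate.

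Sections~\ref{sec:prelim}--\ref{sec:cond} set up the model, the scheme and the hypotheses of~\cite{SF}. Section~\ref{sec:main} contains the main theorem and its proof. Section~\ref{sec:pointwise} treats the pointwise clause, whose counterexample is built in the Appendix, and Section~\ref{sec:disc} concludes. No result of~\cite{SF} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Definitions}
Logarithms are in base $2$, $|J|$ is the length of an interval $J$, and $\U$ is the uniform distribution on $(0,1)$. The cumulative distribution function (c.d.f.) of $X$ is $F_X$, and $F_X^{-1}(t)\dfn\inf\{x:F_X(x)>t\}$. An \textit{input/channel pair} consists of a distribution $P_X$ and a memoryless channel $P_{Y|X}$, with real input and output, such that $I\dfn I(X;Y)<\infty$.

We use the communication model of~\cite{SF}. The message point is $\Theta_0\sim\U$. The input $X_n$ is a function of $\Theta_0$ and of the past outputs $Y^{n-1}$. A \textit{decoding rule} maps $Y^n$ measurably to an open interval $\Delta_n\subseteq(0,1)$. A rate $R>0$ is \textit{achieved} if
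\begin{equation}\label{eq:achieve}
\Prob\big(|\Delta_n|>2^{-nR}\big)\to0\qquad\text{and}\qquad\Prob(\Theta_0\notin\Delta_n)\to0 .
\end{equation}
It is achieved \textit{within the input constraint} $(\eta,u)$ if also $\lim_n n^{-1}\sum_{k\le n}\eta(X_k)\le u$ almost surely (a.s.). It is achieved \textit{pointwise} if (\ref{eq:achieve}) holds under $\Prob_\theta$ for every $\theta\in(0,1)$, where $\Prob_\theta$ is the law of the system started from $\Theta_0=\theta$.

The \textit{optimal fixed rate} rule picks an interval of largest posterior probability among those of length $2^{-nR}$. The \textit{optimal variable rate} rule with target error $\delta_n$ picks a shortest interval among those of posterior probability at least $1-\delta_n$.

\subsection{Probabilistic Tools}
We rely on three textbook facts; for the first two see~\cite{Durrett}.
\begin{enumerate}[(T1)]
\item \textit{Martingale convergence.} For any event $A$ and any random variables $Y_1,Y_2,\ldots$, we have $\Prob(A\,|\,Y^n)\to\Prob(A\,|\,Y^\infty)$ a.s.
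\item \textit{Ergodic theorem.} If $Y_1,Y_2,\ldots$ are i.i.d.\ and $V_k=\psi(Y_k,Y_{k+1},\ldots)$ is integrable, then $n^{-1}\sum_{k\le n}V_k\to\E V_1$ a.s.
\item \textit{Approximation.} Bounded Lipschitz functions are dense in $L^1(Q)$ for every Borel probability measure $Q$ on $\Real^2$.
\end{enumerate}

\section{The Posterior Matching Scheme}\label{sec:scheme}
Let $\Theta\sim\U$, let $X=F_X^{-1}(\Theta)\sim P_X$, and let $Y$ be the channel output for the input $X$. Then $I(\Theta;Y)=I<\infty$. Hence $P_{\Theta Y}$ has a density $f$ with respect to $Q\dfn\U\times P_Y$, and $\log f(\Theta,Y)$ is integrable with mean $I$. We take a version with $\int_0^1f(t,y)\,dt=1$ for all $y$. The \textit{kernel} is the conditional c.d.f.
\begin{equation*}
F_y(\theta)\dfn F_{\Theta|Y}(\theta|y)=\int_0^\theta f(t,y)\,dt ,
\end{equation*}
a continuous nondecreasing map of $[0,1]$ onto itself. The scheme is
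\begin{equation}\label{eq:scheme}
\Theta_1=\Theta_0,\qquad X_n=F_X^{-1}(\Theta_n),\qquad\Theta_{n+1}=F_{Y_n}(\Theta_n).
\end{equation}
For $0\le k\le n$ put
\begin{equation*}
G_{k,n}\dfn F_{Y_n}\circ\cdots\circ F_{Y_{k+1}},\qquad G_n\dfn G_{0,n},
\end{equation*}
where an empty composition is the identity. Thus $\Theta_{n+1}=G_n(\Theta_0)$. The following basic properties were found in~\cite{SF}.

\begin{lemma}\label{lem:basic}
The outputs are i.i.d.\ with law $P_Y$, the sequence $\{(\Theta_n,Y_n)\}$ is a stationary Markov chain with marginal $P_{\Theta Y}$, and $G_n$ is the posterior c.d.f.\ of $\Theta_0$ given $Y^n$. In particular, (\ref{eq:scheme}) is the posterior matching rule $X_{n+1}=F_X^{-1}\big(F_{\Theta_0|Y^n}(\Theta_0|Y^n)\big)$.
\end{lemma}
\begin{proof}
Suppose that $\Theta_n$ is uniform and independent of $Y^{n-1}$, as it is for $n=1$. The channel is memoryless, so $(\Theta_n,Y_n)$ has law $P_{\Theta Y}$ and is independent of $Y^{n-1}$. Given $Y^n$, the variable $\Theta_n$ therefore has the continuous c.d.f.\ $F_{Y_n}$. It follows that $\Theta_{n+1}$ is uniform and independent of $Y^n$. By induction the outputs are i.i.d., and the time-homogeneous chain $\{(\Theta_n,Y_n)\}$ has a constant marginal. Finally,
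\begin{equation*}
\{\Theta_{n+1}<G_n(\theta)\}\subseteq\{\Theta_0\le\theta\}\subseteq\{\Theta_{n+1}\le G_n(\theta)\},
\end{equation*}
and both outer events have probability $G_n(\theta)$ given $Y^n$.
\end{proof}

\begin{example}[\it BSC]\label{ex:bsc}
With crossover probability $p$ and a uniform input, (\ref{eq:scheme}) is the Horstein scheme. The maps $F_0$ and $F_1$ are linear on each half of $[0,1]$, with $F_0(\frac12)=1-p$ and $F_1(\frac12)=p$.
\end{example}

\begin{example}[\it AWGN]\label{ex:awgn}
With a centered Gaussian input and signal-to-noise ratio $\sigma>0$, (\ref{eq:scheme}) becomes the Schalkwijk--Kailath recursion $X_{n+1}=\sqrt{1+\sigma}\,\big(X_n-\frac{\sigma}{1+\sigma}Y_n\big)$.
\end{example}

\section{Conditions on Input/Channel Pairs}\label{sec:cond}
The theorem of~\cite{SF} is phrased in terms of the following properties.\footnote{In~\cite{SF} the output is also normalized, to a variable $\Phi$ that is generated from $Y$ with independent randomness and that determines $Y$. This does not change the kernel, and our arguments apply equally with $\Phi$ in place of $Y$.}
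\begin{description}
\item[(A1)] \textit{Regularity.} The mean of $\log\big(f(\Theta,Y)/\inf_tf(t,Y)\big)$ is finite, where $t$ ranges over certain small one-sided neighborhoods of $\Theta$ in $(0,1)$. We only need to know that this holds when $f$ lies between two positive constants.
\item[(A2)] \textit{Ergodicity.} Every set of states that the chain $\{(\Theta_n,Y_n)\}$ cannot leave has $P_{\Theta Y}$-measure $0$ or $1$.
\item[(A3)] \textit{No fixed point.} $\Prob(F_Y(\theta)=\theta)<1$ for every $\theta\in(0,1)$.
\item[(A3$^*$)] For every $x$ interior to the support of $X$, some $y$ interior to the support of $Y$ has $F_X^{-1}(F_{X|Y}(x|y))\ne x$.
\item[(A4)] $P_X$ attains the unconstrained capacity of the channel.
\item[(A5)] The interior of the support of $(X,Y)$ is connected and convex in the $y$-direction, and the joint density $f_{XY}$ is bounded and continuous on it.
\end{description}
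The family $\Omega_A$ is defined by (A1) and (A2). The family $\Omega_B$ is defined by (A1), (A3) and (A4). The family $\Omega_C$ is defined by (A1), (A3$^*$) and (A5). For $\Omega_C$ we keep the conventions of~\cite{SF}: $F_X$ maps the interior of its support homeomorphically onto $(0,1)$, and (A3$^*$), which concerns single values of $y$, refers to a version of $F_{X|Y}$ that is continuous in $y$.

Theorem 5.1 of~\cite{SF} asserts that both optimal rules achieve every $R<I$ on $\Omega_A\cup\Omega_B$. On $\Omega_A$ it adds the input constraint $(\eta,\E\eta(X))$ for every integrable $\eta$. On $\Omega_C$ it asserts the same pointwise. Of all these hypotheses we will use only (A3).

\begin{lemma}\label{lem:families}
Every pair in $\Omega_A\cup\Omega_B\cup\Omega_C$ satisfies {\rm(A3)}.
\end{lemma}
\begin{proof}
For $\Omega_B$ there is nothing to prove. Suppose that $F_Y(t)=t$ a.s.\ for some $t\in(0,1)$. By monotonicity, $\Theta_1\le t$ a.s.\ implies $\Theta_n\le t$ for all $n$. The states from which a.s.\ $\Theta_n\le t$ for all $n\ge1$ then form a set of measure $t$ that the chain cannot leave, so (A2) fails. If $F_y(t)$ is continuous in $y$, it equals $t$ throughout the interior of the support of $Y$, so (A3$^*$) fails at $x=F_X^{-1}(t)$.
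\end{proof}

\section{Achieving the Mutual Information}\label{sec:main}

\subsection{Main Result}
\begin{theorem}[\it Achievability]\label{thm:main}
Let an input/channel pair satisfy {\rm(A3)}. There is a sequence $\delta_n\to0$ such that posterior matching achieves every rate $R<I(X;Y)$, both with the optimal fixed rate rule and with the optimal variable rate rule of target error $\delta_n$. Moreover, for every measurable real function $\eta$ with $\E|\eta(X)|<\infty$,
\begin{equation}\label{eq:cost}
\frac1n\sum_{k=1}^n\eta(X_k)\to\E\eta(X)\qquad\text{a.s.}
\end{equation}
\end{theorem}

By Lemma~\ref{lem:families}, this contains everything that the original theorem asserts about $\Omega_A$ and $\Omega_B$. It also covers $\Omega_C$ for a uniform message point.

\medskip\noindent{\bf Example \ref{ex:bsc} (BSC, continued).} If $p\ne\frac12$, then $F_0$ moves every point of $(0,1)$. Hence the Horstein scheme achieves capacity.

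\medskip\noindent{\bf Example \ref{ex:awgn} (AWGN, continued).} The update is a nonconstant affine function of the output, so (A3) holds. Capacity is achieved, and (\ref{eq:cost}) with $\eta(x)=x^2$ is the power constraint.

\subsection{Proof of Theorem \ref{thm:main}}
We need two lemmas. The first says that the outputs eventually determine the message point, which gives a law of large numbers. The second supplies the score. A single inequality then converts them into a rate.

\begin{lemma}\label{lem:zero}
Assume {\rm(A3)}.
\begin{enumerate}[(i)]
\item For every $\theta\in[0,1]$, $G_n(\theta)\to\ind\{\Theta_0\le\theta\}$ a.s.
\item For every $P_{\Theta Y}$-integrable $g$, $\;n^{-1}\sum_{k\le n}g(\Theta_k,Y_k)\to\E g(\Theta,Y)$ a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (T1), $G_n(\theta)\to G_\infty\dfn\Prob(\Theta_0\le\theta\,|\,Y^\infty)$ a.s. The function $v(t)\dfn\E|F_Y(t)-t|$ is continuous on $[0,1]$, and by (A3) it is positive on $(0,1)$. Since $Y_{n+1}$ is independent of $G_n(\theta)$, bounded convergence gives
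\begin{equation*}
\E v(G_\infty)=\lim_n\E v(G_n(\theta))=\lim_n\E|G_{n+1}(\theta)-G_n(\theta)|=0 .
\end{equation*}
So $G_\infty\in\{0,1\}$ a.s. A conditional probability with values in $\{0,1\}$ is a.s.\ the indicator of its event.

(ii) By (i) and Fubini's theorem, $\Theta_1=\Theta_0=\lim_n\int_0^1(1-G_n(\theta))\,d\theta$ a.s. Thus $\Theta_1=\psi(Y_1,Y_2,\ldots)$ a.s.\ for a measurable $\psi$. Stationarity gives $\Theta_k=\psi(Y_k,Y_{k+1},\ldots)$ a.s.\ for all $k$, and (T2) applies.
\end{proof}

\begin{lemma}\label{lem:score}
For every $R<I$ there are a bounded measurable function $g$ and a constant $L$ such that, for all $\theta,t\in[0,1]$ and all $y$,
\begin{equation*}
\E g(\Theta,Y)>R,\qquad\E\,2^{g(\theta,Y)}=1,\qquad|g(\theta,y)-g(t,y)|\le L|\theta-t| .
\end{equation*}
\end{lemma}
\begin{proof}
For bounded measurable $h$ let $\Lambda(h)\dfn\E h(\Theta,Y)-\log\int2^h\,dQ$. Let $h_M$ be $\log f$ clipped to $[-M,M]$. Since $|h_M|\le|\log f|$ and $2^{h_M}\le1+f$, dominated convergence gives $\Lambda(h_M)\to I$. Fix $M$ with $\Lambda(h_M)>R$. By (T3), $h_M$ is a limit of Lipschitz functions with values in $[-M,M]$, almost everywhere for $Q$ and hence for $P_{\Theta Y}$. By bounded convergence one of them, call it $h$, has $\Lambda(h)>R$. Set
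\begin{equation*}
g(\theta,y)\dfn h(\theta,y)-\log\E\,2^{h(\theta,Y)} .
\end{equation*}
The second property is immediate. The subtracted term obeys the same Lipschitz bound as $h$, which gives the third. Jensen's inequality gives $\E g(\Theta,Y)\ge\Lambda(h)>R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit (\ref{eq:cost}) is a case of Lemma~\ref{lem:zero}(ii). For the rate, fix $R<I$ and $\delta\in(0,1)$, and define the open intervals
\begin{equation*}
J_{k,n}=J_{k,n}(\delta)\dfn\big\{\theta:\tfrac\delta2<G_{k,n}(\theta)<1-\tfrac\delta2\big\},\qquad J_n\dfn J_{0,n}.
\end{equation*}
The posterior probability of $J_n$ is exactly $1-\delta$. Since $G_n=G_{k,n}\circ G_k$, we have $G_k(J_n)\subseteq J_{k,n}$. Since the outputs are i.i.d., $|J_{k,n}|$ is distributed as $|J_{n-k}|$.

Take $g$ and $L$ from Lemma~\ref{lem:score}, and put
\begin{equation*}
S_n(\theta)\dfn\sum_{k=0}^{n-1}g\big(G_k(\theta),Y_{k+1}\big),\qquad
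Z_n\dfn\int_0^12^{S_n(\theta)}\,d\theta,\qquad
D_n\dfn\sum_{k=0}^{n-1}|J_{k,n}| .
\end{equation*}
Suppose that $\Theta_0\in J_n$. For each $\theta\in J_n$, both $G_k(\theta)$ and $G_k(\Theta_0)$ lie in $J_{k,n}$, so $S_n(\theta)\ge S_n(\Theta_0)-LD_n$. Integrating $2^{S_n}$ over $J_n$ yields
\begin{equation}\label{eq:key}
|J_n|\;\le\;Z_n\,2^{-S_n(\Theta_0)+LD_n}\qquad\text{whenever }\Theta_0\in J_n .
\end{equation}
The three quantities on the right behave as follows.
\begin{enumerate}[(a)]
\item $S_n(\Theta_0)/n\to\E g(\Theta,Y)>R$ a.s., by Lemma~\ref{lem:zero}(ii).
\item For fixed $\theta$, the factor $2^{g(G_k(\theta),Y_{k+1})}$ has conditional mean $1$ given $Y^k$. Hence $\E Z_n=1$ and $\Prob(Z_n>n)\le1/n$.
\item $\E|J_n|=\int_0^1\Prob\big(\frac\delta2<G_n(\theta)<1-\frac\delta2\big)\,d\theta\to0$, by Lemma~\ref{lem:zero}(i). Hence $\E D_n=\sum_{j=1}^n\E|J_j|=o(n)$, and $D_n/n\to0$ in probability.
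\end{enumerate}
So the right side of (\ref{eq:key}) is at most $2^{-nR}$ with probability tending to one. Conditioning on $Y^n$, we obtain
\begin{equation}\label{eq:fixed}
(1-\delta)\,\Prob\big(|J_n|>2^{-nR}\big)=\Prob\big(|J_n|>2^{-nR},\ \Theta_0\in J_n\big)\to0 .
\end{equation}

It remains to let $\delta$ decrease slowly. As (\ref{eq:fixed}) holds for all $R<I$, we also have $\Prob(|J_{m,n}|>2^{-nR})\to0$ for each fixed $m$. Choose $n_2<n_3<\cdots$ so that $\Prob\big(|J_{m,n}(1/j)|>2^{-n(I-1/j)}\big)\le1/j$ for all $m\le j$ and $n\ge n_j$. Set $\delta_n=1/j$ for $n_j\le n<n_{j+1}$. Then
\begin{equation}\label{eq:diag}
\Prob\big(|J_{m,n}(\delta_n)|>2^{-nR}\big)\to0\qquad\text{for all }m\ge0\text{ and }R<I .
\end{equation}
(The cases $m>0$ are for use in Section~\ref{sec:pointwise}.) Comparing either optimal rule with the interval $J_n(\delta_n)$ shows that
\begin{equation}\label{eq:compare}
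|J_n(\delta_n)|\le2^{-nR}\quad\Longrightarrow\quad|\Delta_n|\le2^{-nR}\ \text{ and }\ \Delta_n\text{ has posterior probability at least }1-\delta_n .
\end{equation}
Together with the case $m=0$ of (\ref{eq:diag}), this proves (\ref{eq:achieve}).
\end{proof}

\begin{remark}
Applied to indicator functions, Lemma~\ref{lem:zero}(ii) shows that (A3) implies (A2). The two properties are therefore equivalent, and $\Omega_B\subseteq\Omega_A$. In particular, the irrationality condition used in~\cite{SF} to obtain ergodicity for discrete channels can be removed, as suggested in~\cite[Remark A.1]{SF}. For random homeomorphisms of an interval, a related uniqueness result is in~\cite{Malicet}.
\end{remark}

\section{Pointwise Achievability}\label{sec:pointwise}

\subsection{A Counterexample and a Corrected Statement}
The remaining clause of~\cite[Theorem 5.1]{SF} cannot be proved as it stands.

\begin{proposition}\label{prop:counter}
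There is a pair in $\Omega_C$ with $I(X;Y)>0$ for which posterior matching does not achieve any positive rate pointwise, under any decoding rule.
\end{proposition}
\begin{proof}
The construction is given in the Appendix.
\end{proof}

The gap lies in~\cite[Lemma 4.3]{SF}, which claims that the chain is positive Harris recurrent on $\Omega_C$. Its proof takes the two-step transition law to have a density. This fails if $F_y(\theta)$ is constant on an interval of outputs $y$, which (A5) allows.

We therefore state explicitly what is needed. Pointwise claims depend on null sets, so we now fix the channel at every input and the continuous c.d.f.\ $F_y$ at every output. Consider the following properties, each required for all $\theta\in(0,1)$.
\begin{description}
\item[(P1)] For $P_{Y|\Theta}(\cdot|\theta)$-almost every $y$,
$\displaystyle\ c(\theta,y)\dfn\inf_{t\in[0,1],\,t\ne\theta}\frac{F_y(t)-F_y(\theta)}{t-\theta}>0$.
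\item[(P2)] $\liminf_n\Prob_\theta(\Theta_n\in N)=0$ for every Borel set $N$ of Lebesgue measure zero.
\end{description}

\begin{theorem}[\it Pointwise achievability]\label{thm:pointwise}
Let an input/channel pair satisfy {\rm(A3)} and {\rm(P1)}.
\begin{enumerate}[(i)]
\item If {\rm(P2)} holds, then all conclusions of Theorem~\ref{thm:main}, including (\ref{eq:cost}), hold under every $\Prob_\theta$, with the same sequence $\delta_n$.
\item Conversely, suppose that $P_X$ has no atoms. If the input constraint $(\eta,\E\eta(X))$ is met under every $\Prob_\theta$ for every bounded measurable $\eta$, then {\rm(P2)} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:P}
Property (P1) holds if $f(\cdot,y)$ is bounded away from zero near $\theta$ for the outputs $y$ in question, since monotonicity handles distant $t$. On $\Omega_C$, let $f_{XY}$ vanish off the open set in (A5), and define conditional densities by the usual quotients. Then $f(\theta,y)=f_{XY}(x,y)/(f_X(x)f_Y(y))$ with $x=F_X^{-1}(\theta)$, so (P1) is automatic when $f_X$ is locally bounded. For such pairs, (P2) is \textit{necessary and sufficient} for the pointwise clause, with the input constraint imposed at each message point.

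Both properties follow from what the argument of~\cite{SF} takes to be true on $\Omega_C$. It needs the local infima in (A1) to be positive from every starting point, which gives (P1). It also uses convergence of the law of $\Theta_n$ to $\U$ in total variation, which gives (P2).
\end{remark}

\noindent{\bf Example \ref{ex:awgn} (AWGN, continued).} Here $f$ is positive and continuous, so (P1) holds. Under $\Prob_\theta$ the variable $\Theta_2$ has a density. As $\U$ is stationary, so do all later $\Theta_n$, and (P2) holds. The same reasoning covers the other pointwise examples of~\cite{SF}, namely uniform noise and the two exponential noise pairs. In each of them $Y_1$ has a density under $\Prob_\theta$. On the interior of its support, $y\mapsto F_y(\theta)$ is piecewise smooth with nonzero derivative, and $f(\cdot,y)$ is bounded away from zero near $\theta$.

\subsection{Proof of Theorem \ref{thm:pointwise}}
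For (i), we wait until the state almost has a density and then appeal to the stationary case. Fix $\theta$ and $\varepsilon>0$. Apply (P2) to a null set that carries the singular parts of the $\Prob_\theta$-laws of all the $\Theta_n$. This gives an $m$ such that the law $\nu$ of $\Theta_{m+1}$ has singular part of mass less than $\varepsilon$.

Let $C_n$ be events determined by $\{(\Theta_k,Y_k)\}_{k>m}$, and let $q_n(t)$ be the probability of $C_n$ when the chain is restarted from $\Theta_{m+1}=t$. Then $\Prob(C_n)=\int q_n\,d\U$ and $\Prob_\theta(C_n)=\int q_n\,d\nu$. Since $0\le q_n\le1$,
\begin{equation}\label{eq:transfer}
\Prob(C_n)\to0\quad\Longrightarrow\quad\limsup_n\Prob_\theta(C_n)\le\varepsilon .
\end{equation}
The failure of (\ref{eq:cost}) is a $\Prob$-null event that does not depend on the first $m$ terms. As $\varepsilon$ is arbitrary, (\ref{eq:transfer}) shows that it is $\Prob_\theta$-null.

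Now let $R<R'<I$, and take all intervals with $\delta=\delta_n$. By (\ref{eq:diag}) and the uniformity of $\Theta_{n+1}$ under $\Prob$, (\ref{eq:transfer}) applies to
\begin{equation*}
C_n=\big\{|J_{m,n}|>2^{-nR'}\big\}\cup\big\{\Theta_{n+1}\notin(\delta_n,1-\delta_n)\big\}.
\end{equation*}
By (P1), $c\dfn\prod_{k=1}^mc(\Theta_k,Y_k)$ is $\Prob_\theta$-a.s.\ positive, and $|G_m(t)-G_m(\theta)|\ge c|t-\theta|$ for all $t$. Outside $C_n$ we have $\theta\in J_n$, and therefore
\begin{equation*}
c\,|J_n|\le|G_m(J_n)|\le|J_{m,n}|\le2^{-nR'} .
\end{equation*}
Since $c$ does not depend on $n$, with $\Prob_\theta$-probability at least $1-\varepsilon-o(1)$ we have both $|J_n|\le2^{-nR}$ and $\delta_n<G_n(\theta)<1-\delta_n$. In that case (\ref{eq:compare}) applies. An interval that misses $\theta$ has posterior probability at most $\max\{G_n(\theta),1-G_n(\theta)\}<1-\delta_n$, so $\Delta_n$ contains $\theta$. This proves (i).

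For (ii), continuity of $F_X$ gives $\Theta_n=F_X(X_n)$. Given a null set $N$, take $\eta=\ind_N\circ F_X$, so that $\E\eta(X)=0$. The input constraint and bounded convergence give $n^{-1}\sum_{k\le n}\Prob_\theta(\Theta_k\in N)\to0$, which implies (P2).\qed

\section{Discussion}\label{sec:disc}
A fixed point of the kernel rules out every positive rate~\cite[Lemma 7.1]{SF}. Theorem~\ref{thm:main} shows that, for a uniform message point, it is the only obstruction. Regularity of the channel plays no role, because the continuity that the argument needs can be placed in the score at an arbitrarily small cost in rate. The score appears only in the analysis, and neither terminal has to know it.

The argument gives no speed for the decay of the error probability, since Lemma~\ref{lem:zero} is qualitative. Inequality (\ref{eq:key}) holds at every $n$, however, so estimates for $\E|J_n|$ and for the deviations of $S_n(\Theta_0)$ would turn it into a finite-length bound.

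\appendix
\section{Proof of Proposition \ref{prop:counter}}
We build a channel that acts like pure noise at a sparse set $T$ of inputs. Started from $\frac14$, the transmitter will stay in $T$ forever with positive probability.

\medskip\noindent\textit{The channel.} Let $\rho=0.95$, so that $\frac43\cdot\frac23<\rho^2$. Define
\begin{equation*}
T\dfn\Big\{\tfrac14\big(\tfrac43\big)^i\big(\tfrac23\big)^j\ :\ i,j\in\{0,1,2,\ldots\},\ \big(\tfrac43\big)^i\big(\tfrac23\big)^j\le\rho^{\,i+j}\Big\}\subset\big(0,\tfrac14\big].
\end{equation*}
This set accumulates only at $0$. There is a continuously differentiable function $A$ on $(0,1)$, tending to $0$ at both ends, such that
\begin{equation*}
0<A(x)\le\tfrac x2,\qquad|A'(x)|\le\tfrac12,\qquad A(t)=\tfrac t3\ \text{ and }\ A'(t)=0\ \text{ for all }t\in T .
\end{equation*}
To obtain it, start from $\frac13\min(x,1-x)$ and round off the corner within $[0.4,0.6]$. Choose disjoint intervals $[t-r_t,t+r_t]$, $t\in T$, with $0<r_t\le t/2$. On each, replace the slope $\frac13$ by a continuous slope with values in $[0,\frac12]$ that equals $\frac13$ at the endpoints, vanishes at $t$, and has average $\frac13$ on each half.

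Let $s(u)=(3u-u^3)/2$ for $|u|\le1$, and $s(u)=\sgn u$ otherwise. This function is odd and continuously differentiable, with $|s|\le1$ and $|us'(u)|\le1/\sqrt3<0.6$. On $(0,1)\times(-1,1)$ set $f_{XY}=f/2$, where
\begin{equation*}
f(x,y)\dfn\frac{\partial}{\partial x}\Big[x+A(x)\,s\Big(\frac yx\Big)\Big]
=1+A'(x)\,s\Big(\frac yx\Big)-\frac{A(x)}x\cdot\frac yx\,s'\Big(\frac yx\Big).
\end{equation*}
The function $f$ is continuous and lies in $[0.2,1.8]$. Moreover, $f-1$ is odd in $y$ and integrates to zero in $x$. Hence $f_{XY}$ is a probability density, $X=\Theta\sim\U$, and $Y$ is uniform on $(-1,1)$. The channel has density $f(x,\cdot)/2$ at every $x\in(0,1)$, and the kernel is the jointly continuous function
\begin{equation*}
F_y(x)=x+A(x)\,s(y/x).
\end{equation*}
The bounds on $f$ give $I<\infty$ and (A1), and (A5) is clear. Since $F_y(x)\ne x$ whenever $y\ne0$, (A3$^*$) holds and $I>0$. The pair therefore belongs to $\Omega_C$. By construction,
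\begin{equation}\label{eq:trap}
f(t,y)=1\quad\text{and}\quad F_y(t)=t\big(1+\tfrac13\sgn y\big)\qquad\text{for }t\in T,\ |y|\ge t .
\end{equation}

\medskip\noindent\textit{The trap.} Let $W_k\dfn\frac14\prod_{i=1}^k(1+\frac13\sgn Y_i)$, and define the events
\begin{equation*}
B_n\dfn\big\{\,|Y_k|\ge\tfrac14\rho^{k-1}\ \text{ and }\ W_k\le\tfrac14\rho^k\ \text{ for }k=1,\ldots,n\,\big\}.
\end{equation*}
Under $\Prob$ the outputs are i.i.d.\ and uniform, so their signs and absolute values are independent. The conditions on $|Y_k|$ hold for all $k$ with probability $\prod_{k\ge1}(1-\frac14\rho^{k-1})>0$. The sequence $\log(4W_k\rho^{-k})$ is a random walk with negative drift, so its supremum is a.s.\ finite. By forcing enough initial downward steps, we see that it stays nonpositive forever with positive probability. Hence $\beta\dfn\inf_n\Prob(B_n)>0$.

On $B_n$, induction with (\ref{eq:trap}) gives $G_k(\frac14)=W_k\in T$ for $0\le k\le n$. The likelihood ratio of $Y^n$ under $\Prob_{1/4}$ relative to $\Prob$ is $\prod_{k=1}^nf(G_{k-1}(\frac14),Y_k)$, and by (\ref{eq:trap}) it equals $1$ on $B_n$. So for every decoding rule,
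\begin{equation}\label{eq:fail}
\Prob_{1/4}\big(\tfrac14\notin\Delta_n\big)\ \ge\ \Prob\big(B_n\cap\{\tfrac14\notin\Delta_n\}\big)\ \ge\ \beta-\Prob\big(\tfrac14\in\Delta_n\big).
\end{equation}
Suppose that the rule achieves some $R>0$ pointwise. Averaging over $\theta$ gives (\ref{eq:achieve}), and then
\begin{equation*}
\Prob\big(\tfrac14\in\Delta_n\big)\le\Prob(\Theta_0\notin\Delta_n)+\Prob\big(|\Delta_n|>2^{-nR}\big)+\Prob\big(|\Theta_0-\tfrac14|\le2^{-nR}\big)\to0 .
\end{equation*}
By (\ref{eq:fail}), the error probability at the message point $\frac14$ has lower limit at least $\beta$, a contradiction.\qed

\end{document}
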